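\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{compo}{Computation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Com}[1]{[#1,\mathcal{L}(H)]}

\begin{document}

\title{Connes' character formula for arbitrary ideals, traces and Hochschild cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth spectral triple with compact resolvent, we prove that Connes' character formula holds for every positive trace on every operator ideal, as soon as both sides are defined. Without positivity this is false. The formula holds for all traces if $\Tr(\Delta^{-p-1}\log\Delta)<\infty$, where $\Delta=(1+D^2)^{1/2}$, and the logarithm is optimal. We characterise the Banach ideals contained in $\cL_{1+1/p}$ on which the formula always holds.

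For non-unital spectral triples we prove the formula for all Hochschild cycles, with no locality assumption, and for all traces on $\cL_{1,\infty}$ and on $\M_{1,\infty}$.
\end{abstract}

\maketitle

\tableofcontents

\parindent=0.0pt
\parskip=3.0pt

\section{Introduction}

Connes' Character Theorem \cite[Theorem 8, IV.2.$\gamma$]{Connes} computes the Chern character of a spectral triple $(\A,H,D)$ on a Hochschild cycle $c=\sum a_0\otimes\cdots\otimes a_p$ by means of a singular trace $\varphi$. Put
$$
\Omega(c)=\sum\Gamma a_0[D,a_1]\cdots[D,a_p],\quad V=(1+D^2)^{-p/2},\quad T_0=\diag\Big(\Big\{\frac1{k+1}\Big\}_{k\geq0}\Big),
$$
where $\Gamma$ is the grading. The theorem can then be written as
\begin{equation}\label{formula}
\varphi(\Omega(c)V)=Ch(c)\,\varphi(T_0).
\end{equation}
In this form it makes sense for any trace on any ideal containing $\Omega(c)V$ and $T_0$. The subject of this paper is the range of validity of \eqref{formula}.

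Proofs for Dixmier traces appear in \cite{GVF,BeF,CPRS}. Carey, Rennie, Sukochev and Zanin \cite{CRSZ} treated all normalised traces when $V\in\cL_{1,\infty}$, and Dixmier traces when $V\in\M_{1,\infty}$. Sukochev and Zanin \cite{SZ} extended the $\cL_{1,\infty}$ result to non-unital algebras. They assume trace norm estimates on all iterated commutators with $|D|$. They also assume that $c$ is \emph{local}, meaning that some positive element of $\A$ is a left unit for all the $a_0$. Classically, this is compact support. Carey and Rennie \cite{CR} handle non-local cycles by zeta residues. They reach Dixmier traces only under an additional factorisation hypothesis, and suggest that some constraint on the cycle is needed for a formula with singular traces.

We make three advances.

(i) If $D$ has compact resolvent, \eqref{formula} holds for every positive trace on every ideal containing $V$ and $T_0$, provided only that the operator defining $Ch(c)$ is of trace class. Finite summability is not assumed (Theorem \ref{main compact}\eqref{mca}).

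(ii) For traces which are not positive, the same statement is false. We give a sufficient condition on the ideal (Theorem \ref{main compact}\eqref{mcb}) and show that it is also necessary (Theorem \ref{main sharp}). Necessity is proved among all ideals containing $T_0$ and contained in $\cL_2$ when $p=1$, and among the Banach ideals containing $T_0$ and contained in $\cL_{1+1/p}$ when $p\geq2$.

(iii) In the non-unital case no constraint on the cycle is needed, and the trace norm hypothesis of \cite{SZ} can be dropped. The summability assumption can be weakened as well (Theorem \ref{main nonunital}).

The algebraic part of our proof follows the one in \cite[Section 3.5]{CPRS} and \cite[Section 4.1]{CRSZ}. The difference is that we carry it out at a single spectral scale, with a compactly supported cutoff, and measure the error by a counting function. The resulting estimate, Proposition \ref{one scale}, requires no growth assumption. Its closest predecessors are the heat semigroup asymptotics in \cite{CRSZ,SZ}, and scale dependent representatives of the Chern character go back to \cite{CM}. Locality becomes unnecessary because every term we estimate contains $p+1$ factors from the algebra, and each of them improves summability.

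We work with ideals of $\cL(H)$ and assume smoothness throughout, as in \cite{CRSZ,SZ}. In the non-unital case we treat ideals built from regular weights, and we do not determine the largest admissible class.

The following consequence shows what is gained for the two classical ideals.

{\bf Theorem}. {\it Let $(\A,H,D)$ be a smooth spectral triple of the parity of $p$, unital or not, and let $\I$ be $\cL_{1,\infty}$ or $\M_{1,\infty}$. Suppose that $aV$ and $[D,a]V$ belong to $\I$ for all $a\in\A$. Then \eqref{formula} holds for every Hochschild $p$-cycle $c$ and every trace $\varphi$ on $\I$. If $\I=\cL_{1,\infty}$, then
$$
\sum_{k=0}^n\lambda(k,\Omega(c)V)=Ch(c)\log n+O(1).
$$}

Section \ref{sec:ideals} contains the facts about ideals and traces, including a measurability criterion for arbitrary ideals. Section \ref{sec:ncg} fixes our conventions for spectral triples and states the main results. They are proved in Section \ref{sec:proofs}. Three algebraic computations are placed in an appendix.

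\section{Preliminaries on ideals, traces and measurability}\label{sec:ideals}

\subsection{General notation}

The Hilbert space $H$ is separable and infinite dimensional. For compact $T$ and $k\geq0$, we write $\mu(k,T)$ for the singular values and $\lambda(k,T)$ for the eigenvalues. The latter are counted with algebraic multiplicity and ordered by non-increasing modulus. For bounded $T$, $\mu(k,T)$ is the distance from $T$ to the operators of rank at most $k$. We use freely the inequalities
$$
\mu(j+k,S+T)\leq\mu(j,S)+\mu(k,T),\qquad\mu(j+k,ST)\leq\mu(j,S)\mu(k,T).
$$
By Lidskii's theorem, $\Tr(ST)=\Tr(TS)$ whenever both products are of trace class. Diagonal operators refer to a fixed orthonormal basis. The letter $C$ denotes a positive constant which may change from line to line.

An \emph{ideal} is a proper two-sided ideal of $\cL(H)$. Membership in an ideal depends only on singular values. It passes to operators with smaller singular values and to finite direct sums. A \emph{Banach ideal} is an ideal which is complete in a symmetric norm.

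\subsection{Weights and the ideal $\M_{1,\infty}$}

We write $\cL_q$ for the Schatten classes. The ideal $\cL_{1,\infty}$ is defined by the condition $\mu(k,T)=O(1/(k+1))$, and $\M_{1,\infty}$ by the condition $\sum_{k\leq n}\mu(k,T)=O(\log(n+2))$.

\begin{defi}
A weight of exponent $\alpha\in(0,1]$ is a sequence $w_k\geq1/(k+1)$, $k\geq0$, such that $(k+1)^\alpha w_k$ is non-increasing and $(k+1)^2w_k$ is non-decreasing. We set $\cL_w=\{T:\mu(k,T)=O(w_k)\}$.
\end{defi}

A weight satisfies $w_{\lfloor k/m\rfloor}\leq m^2w_k$ for integers $m\geq1$, so $\cL_w$ is a quasi-Banach ideal. The weight $1/(k+1)$ has exponent $1$ and gives $\cL_{1,\infty}$.

\begin{lem}\label{dominate}
If $T\in\M_{1,\infty}$ and $0<\alpha<1$, there is a weight $w$ of exponent $\alpha$ with $T\in\cL_w\subset\M_{1,\infty}$.
\end{lem}
\begin{proof}
For $k,n\geq1$ put $x_k=\mu(k-1,T)+1/k$ and
$$
w_{n-1}=\sup_{k\geq1}x_k\min\{(k/n)^\alpha,(k/n)^2\}.
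$$
This is finite because $x_k=O(\log(k+1)/k)$. It is a weight of exponent $\alpha$, and $w_{n-1}\geq x_n$. The numbers $y_i=2^ix_{2^i}$ satisfy $\sum_{i\leq m}y_i=O(m+1)$. Splitting the supremum into dyadic ranges gives
$$
2^mw_{2^m-1}\leq4\sum_{i\geq0}2^{-(1-\alpha)|i-m|}y_i.
$$
Hence $\sum_{m\leq m_0}2^mw_{2^m-1}=O(m_0+1)$, which says that $\diag(w)\in\M_{1,\infty}$.
\end{proof}

\subsection{Traces}

Let $\Com{\I}$ be the span of the commutators $[T,S]$ with $T\in\I$ and $S\in\cL(H)$. A \emph{trace} on $\I$ is a linear functional vanishing on $\Com{\I}$. No continuity is required. It is \emph{positive} if it is non-negative on positive operators, and \emph{normalised} if $\varphi(T_0)=1$. An operator in $\I$ belongs to $\Com{\I}$ if and only if all traces vanish on it. We quote two results.

\begin{prop}\label{quoted}
\begin{enumerate}[{\rm (a)}]
\item\label{qa} {\rm\cite[Theorem 5.6]{DFWW}} A self-adjoint operator $T$ in an ideal $\I$ belongs to $\Com{\I}$ if and only if $\diag(\{\frac1n\sum_{k<n}\lambda(k,T)\}_{n\geq1})\in\I$.
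\item\label{qb} {\rm\cite{Kalton,DK}} If $\I$ is a quasi-Banach ideal and $T\in\I$, then $\diag(\lambda(T))\in\I$ and $T-\diag(\lambda(T))\in\Com{\I}$.
\end{enumerate}
\end{prop}

By \eqref{qa}, applied to real and imaginary parts, $\cL_1\subset\Com{\I}$ whenever $T_0\in\I$.

\subsection{A measurability criterion for arbitrary ideals}

The next statement lets us replace eigenvalue sums by traces of any convenient truncation. Its proof uses the standard device of joining two finite rank projections, as in \cite{DFWW,Kalton}.

\begin{prop}\label{criterion}
Let $w$ be a positive non-increasing sequence with $\diag(w)\in\I$. Suppose that $K$ is an integer and that, for every $n\geq1$, we can write $T=R_n+S_n+U_n$ with
$$
\operatorname{rank}R_n\leq Kn,\qquad\|S_n\|_1\leq Knw_n,\qquad\|U_n\|\leq Kw_n.
$$
Then $T\in\I$, and
$$
T\in\Com{\I}\Longleftrightarrow\diag\Big(\Big\{\frac1n\Tr(R_n+S_n)\Big\}_{n\geq1}\Big)\in\I.
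$$
\end{prop}
\begin{proof}
The subspace $\Com{\I}$ is closed under adjoints. Taking real and imaginary parts and doubling $K$, we may assume that all the operators are self-adjoint. Put $L=K+1$. Then $\mu(Ln,T)\leq\mu(n,S_n)+\|U_n\|\leq2Kw_n$, so $T\in\I$.

Let $Q$ project onto eigenvectors for the first $Ln$ eigenvalues of $T$, and let $P$ project onto $QH+R_nH$. The rank of $P$ is at most $2Ln$, and $\|(1-Q)T\|\leq2Kw_n$. Therefore
$$
\Tr(QT)=\Tr(PT)+O(nw_n)=\Tr(R_n+S_n)+O(nw_n).
$$
It follows that $\sum_{k<m}\lambda(k,T)=\Tr(R_n+S_n)+O(nw_n)$ for $Ln\leq m<L(n+1)$. Repeating each term of a sequence $L$ times does not affect membership in $\I$. The assertion now follows from Proposition \ref{quoted}\eqref{qa}.
\end{proof}

The following consequence is known for regularly varying weights; see \cite{PT}.

\begin{lem}\label{eigen}
If $w$ is a weight and $T-zT_0\in\Com{\cL_w}$, then $\sum_{k\leq n}\lambda(k,T)=z\log n+O(nw_n)$.
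\end{lem}
\begin{proof}
By Proposition \ref{quoted}\eqref{qb}, we may assume that $T=\diag(\lambda(T))$. Put $s_n=\sum_{k<n}(\lambda(k,T)-z/(k+1))$. Apply Proposition \ref{criterion} to $T-zT_0$, with $R_n$ given by its first $n$ diagonal entries. We obtain $\diag(\{s_n/n\})\in\cL_w$. So for each $n$ some $m\in[n,2n]$ satisfies $|s_m|/m\leq Cw_n$. Since $|s_m-s_n|\leq Cnw_n$, we get $s_n=O(nw_n)$.
\end{proof}

\section{Spectral triples and the statements of the main results}\label{sec:ncg}

\subsection{Spectral triples and Hochschild cycles}

Fix an integer $p\geq1$. For a self-adjoint operator $D$ put
$$
\Delta=(1+D^2)^{1/2},\quad V=\Delta^{-p},\quad\delta=[\Delta,\cdot],\quad\sigma_u(x)=e^{iu\Delta}xe^{-iu\Delta}.
$$
Let $\B$ be the algebra of bounded operators $x$ which preserve every $\operatorname{dom}\Delta^n$ and for which every $\delta^n(x)$ is bounded. Equivalently, $u\mapsto\sigma_u(x)$ is smooth in norm.

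\begin{defi}
A smooth spectral triple $(\A,H,D)$ consists of a self-adjoint operator $D$ and a subalgebra $\A\subset\B$ such that $\partial a=[D,a]$ belongs to $\B$ and $a\Delta^{-1}$ is compact for all $a\in\A$. The triple is called compact if $\Delta^{-1}$ is compact.
\end{defi}

Since $\Delta-|D|$ is bounded and commutes with $|D|$, this is the usual $QC^\infty$ condition. All our triples have the parity of $p$. If $p$ is even, a self-adjoint unitary $\Gamma$ commutes with $\A$ and anticommutes with $D$. If $p$ is odd, $\Gamma=1$.

We fix a self-adjoint unitary $F$ which commutes with $\Delta$, satisfies $D=F|D|$, and anticommutes with $\Gamma$ in the even case. If $\ker D=0$, then $F=\operatorname{sgn}D$. Otherwise we use the doubling of \cite{CPRS,SZ}. That is, we replace $a,D,\Gamma$ by $a\oplus0$, $D\oplus(-D)$, $\Gamma\oplus(-\Gamma)$ and take
$$
F=\begin{pmatrix}\operatorname{sgn}D&P\\P&-\operatorname{sgn}D\end{pmatrix},
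$$
where $P$ projects onto $\ker D$. This changes $V$ to $V\oplus V$ and $\Omega(c)V$ to $\Omega(c)V\oplus0$, which affects neither our hypotheses nor the values of traces. We write $da=[F,a]$.

A \emph{Hochschild cycle} is a finite sum $c=\sum a_0\otimes\cdots\otimes a_p\in\A^{\otimes(p+1)}$ whose boundary
$$
bc=\sum\Big(\sum_{k=0}^{p-1}(-1)^ka_0\otimes\cdots\otimes a_ka_{k+1}\otimes\cdots\otimes a_p+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}\Big)
$$
vanishes. We suppress the index of the outer sum and call the $a_k$ the \emph{entries} of $c$. Set
$$
X=\Omega(c)V,\qquad ch(c)=\sum\Gamma F\,da_0\cdots da_p,\qquad Ch(c)=\tfrac12\Tr(ch(c)),
$$
the last whenever $ch(c)\in\cL_1$.\footnote{The order $\Gamma F$ is that of \cite{SZ}. The order $F\Gamma$ printed in \cite{CRSZ} changes the sign in the even case.}

\subsection{The main results and the plan of the proofs}

For $T\in\cL_{1+1/p}$ and $n\geq1$ put
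$$
\rho_n(T)=\sum_{k\geq0}\mu(k,T)^{1+1/p}\log\min\{k+1,n\}.
$$
The condition $V\in\cL_{1+1/p}$ is $(p+1)$-summability, the usual assumption under which the Chern character is defined in degree $p$.

\begin{thm}\label{main compact}
Let $(\A,H,D)$ be a compact smooth spectral triple and let $c$ be a Hochschild cycle. Let $\I$ be any ideal containing $V$ and $T_0$.
\begin{enumerate}[{\rm (a)}]
\item\label{mca} If $ch(c)\in\cL_1$, then \eqref{formula} holds for every positive trace on $\I$.
\item\label{mcb} Suppose that $V\in\cL_{1+1/p}$ and
\begin{equation}\label{cond}
\diag(\{\rho_n(V)/n\}_{n\geq1})\in\I.
\end{equation}
Then $ch(c)\in\cL_1$, and \eqref{formula} holds for every trace on $\I$. These hypotheses are satisfied for every such $\I$ if $\Tr(\Delta^{-p-1}\log\Delta)<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main sharp}
\begin{enumerate}[{\rm (a)}]
\item\label{msa} Let $\I$ be an ideal with $T_0\in\I\subset\cL_{1+1/p}$. If $p\geq2$, assume that $\I$ is a Banach ideal. The following are equivalent.
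\begin{enumerate}[{\rm (i)}]
\item Formula \eqref{formula} holds for all compact smooth triples with $V\in\I$, all Hochschild cycles and all traces on $\I$.
\item $\diag(\{\rho_n(T)/n\}_{n\geq1})\in\I$ for every $T\in\I$.
\end{enumerate}
\item\label{msb} Let $\omega:[1,\infty)\to[1,\infty)$ be non-decreasing, with $\omega(t)=o(\log t)$. For every $p$ there are a unital smooth triple with $\Tr(\Delta^{-p-1}\omega(\Delta))<\infty$, a Hochschild cycle $c$ and a normalised trace $\varphi$ on the ideal generated by $V$, such that $Ch(c)=0$ and $\varphi(\Omega(c)V)\neq0$.
\end{enumerate}
\end{thm}

Thus positivity cannot be omitted from Theorem \ref{main compact}\eqref{mca}, and the logarithm in Theorem \ref{main compact}\eqref{mcb} cannot be replaced by a slower function.

\begin{thm}\label{main nonunital}
Let $(\A,H,D)$ be a smooth spectral triple, not necessarily compact, and let $c$ be a Hochschild cycle. Let $w$ be a weight of exponent $\alpha$, and let $s>0$ satisfy $\alpha\min\{s,1\}>p/(p+1)$. Suppose that
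$$
\mu(k,x\Delta^{-s})=O(w_k^{s/p})
$$
for $x=a$ and $x=\partial a$, whenever $a$ is an entry of $c$. Then $ch(c)\in\cL_1$, $\Omega(c)V\in\cL_w$, and \eqref{formula} holds for every trace on every ideal containing $\cL_w$. Moreover,
$$
\sum_{k=0}^n\lambda(k,\Omega(c)V)=Ch(c)\log n+O(nw_n).
$$
\end{thm}

\begin{cor}\label{main cor}
Let $\I$ be $\cL_{1,\infty}$ or $\M_{1,\infty}$, and let $(\A,H,D)$ be a smooth spectral triple. Suppose that for some $s>p/(p+1)$ we have $|x\Delta^{-s}|^{p/s}\in\I$ for all $x\in\A\cup\partial(\A)$. Then \eqref{formula} holds for every Hochschild cycle and every trace on $\I$.
\end{cor}
\begin{proof}
For $\cL_{1,\infty}$ take $w_k=1/(k+1)$. For $\M_{1,\infty}$ choose $\alpha<1$ with $\alpha\min\{s,1\}>p/(p+1)$. Then apply Lemma \ref{dominate} to the sum of the finitely many operators $|x\Delta^{-s}|^{p/s}$ arising from the entries of $c$.
\end{proof}

The case $s=p$ gives the theorem in the introduction. Theorem \ref{main nonunital} also recovers $Ch(c)$ from eigenvalues beyond $\M_{1,\infty}$. For instance, if $\mu(k,V)=O(k^{-1}\log^\beta k)$ with $0<\beta<1$, then the eigenvalue sums equal $Ch(c)\log n+O(\log^\beta n)$.

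In subsections \ref{sub:comm} and \ref{sub:scale} we prove a character formula at one spectral scale. In subsections \ref{sub:compact} and \ref{sub:nonunital} we integrate it over all scales and apply Proposition \ref{criterion}, which gives Theorems \ref{main compact} and \ref{main nonunital}. Subsection \ref{sub:sharp} constructs the examples for Theorem \ref{main sharp}.

\section{Proofs}\label{sec:proofs}

Write $E_t=\chi_{[1,t]}(\Delta)$, and $g_t=g(\Delta/t)$ for a function $g$. In particular $g'_t$ means $g'(\Delta/t)$. Fix a smooth function $f:\mathbb{R}\to[0,1]$ which is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Put $\phi(u)=-uf'(u)$. Since $\Delta\geq1$,
\begin{equation}\label{integrate}
f_t=\int_1^t\phi_u\frac{du}u,\qquad t\geq1.
\end{equation}

\subsection{A commutator estimate}\label{sub:comm}

\begin{defi}\label{control}
Let $\J$ be a two-sided ideal of $\B$ with $\delta(\J)\subset\J$, and let $N:[1,\infty)\to[0,\infty)$. We say that $\J$ is controlled by $N$ if, for all $x_0,\dots,x_p\in\J$, there is a constant $C$ such that
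\begin{equation}\label{string}
\|G_0x_0G_1x_1\cdots G_px_pG_{p+1}\|_1\leq CN(t)
\end{equation}
whenever $t\geq1$, the $G_j$ are Borel functions of $\Delta$ of norm at most $1$, and $G_j=G_jE_t$ for at least one $j$.
\end{defi}

For a compact triple, $\J=\B$ is controlled by $N(t)=\operatorname{rank}E_t$. In this subsection and the next, $\J$ is any ideal controlled by $N$, and it contains $a$ and $\partial a$ for each entry $a$ of $c$. All estimates are uniform in $t\geq1$.

For $m\geq1$ and $j\in\mathbb{Z}$, let $\Psi_m^j$ be the span of the operators $x_1\cdots x_m\Delta^j$ with $x_i\in\J$. They act on $\bigcap_n\operatorname{dom}\Delta^n$. The identities
$$
\Delta x\Delta^{-1}=x+\delta(x)\Delta^{-1},\qquad\Delta^{-1}x\Delta=x-\Delta^{-1}\delta(x)
$$
show that conjugation by $\Delta^{\pm1}$ preserves $\B$ and $\J$. Hence $\Psi_m^j$ is a $\B$-bimodule, and
$$
\Psi_m^j\Psi_{m'}^{j'}\subset\Psi_{m+m'}^{j+j'},\qquad\Psi_m^{j-1}\subset\Psi_m^j,\qquad\delta(\Psi_m^j)\subset\Psi_m^j.
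$$
If $g$ is bounded and supported in $\{1/2\leq|u|\leq1\}$, then \eqref{string} gives
\begin{equation}\label{order}
\Tr(Yg_t)=O(t^jN(t)),\qquad Y\in\Psi_{p+1}^j.
\end{equation}

\begin{lem}\label{first order}
If $a$ is an entry of $c$, then $da$ and $d\delta(a)$ belong to $\Psi_1^{-1}$, and
$$
\partial a\equiv da\,\Delta+F\delta(a)\pmod{\Psi_1^{-1}}.
$$
\end{lem}
\begin{proof}
We have $D=F\Delta-\kappa$, where $\kappa=F(\Delta+|D|)^{-1}\in\B\Delta^{-1}$. So $\partial a=da\,\Delta+F\delta(a)-[\kappa,a]$, and $[\kappa,a]\in\Psi_1^{-1}$. This proves the congruence and shows that $da\,\Delta\in\J$. Finally, $d\delta(a)=\delta(da)$.
\end{proof}

\begin{lem}\label{comm}
Let $g$ be smooth, supported in $[-1,1]$ and constant on $[-1/2,1/2]$. If $j\leq0$, $Y\in\Psi_p^j$ and $x\in\J$, then
$$
\Tr(Y[g_t,x])=t^{-1}\Tr(Y\delta(x)g'_t)+O(t^{j-2}N(t)).
$$
In particular, $\Tr(Y[g_t,x])=O(t^{j-1}N(t))$.
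\end{lem}
\begin{proof}
Write $g(y)=\int\hat g(u)e^{iuy}du$, so that $g_tx=\int\hat g(u)\sigma_{u/t}(x)e^{iu\Delta/t}du$. Taylor's formula for $\sigma_{u/t}(x)$, to order $M=2-j$, gives
$$
[g_t,x]=\sum_{k=1}^{M-1}\frac{t^{-k}}{k!}\delta^k(x)g_t^{(k)}+R,
$$
$$
R=\frac{t^{-M}}{(M-1)!}\int_{\mathbb{R}}\int_0^1(iu)^M\hat g(u)(1-v)^{M-1}\sigma_{uv/t}(\delta^M(x))e^{iu\Delta/t}\,dv\,du.
$$
By \eqref{order}, the $k$-th term contributes $O(t^{j-k}N(t))$ to the trace.

The first formula shows that $(1-E_t)R(1-E_t)=0$. Hence
$$
YR=YE_tR+Y(1-E_t)RE_t.
$$
Insert the integral for $R$ in both summands. Since $Y\in\Psi_p^0$, the operators under the integral are sums of products of the form \eqref{string}. Their trace norms are at most $CN(t)$, uniformly in $u$ and $v$. As $\hat g$ is a Schwartz function, $\|YR\|_1=O(t^{-M}N(t))$.
\end{proof}

\subsection{Hochschild cohomology at one scale}\label{sub:scale}

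By \eqref{string}, the truncated character
$$
Ch_t(c)=\tfrac12\Tr(ch(c)f_t)
$$
is defined whether or not $ch(c)$ is of trace class. Our aim is the following estimate.

\begin{prop}\label{one scale}
For every Hochschild cycle $c$ as above,
$$
\Tr(X\phi_t)=p\,Ch_t(c)+e(t),\qquad|e(t)|\leq Ct^{-p-1}N(t),\quad t\geq1.
$$
\end{prop}

We write $\approx$ for equality up to $O(t^{-p-1}N(t))$. As in \cite{CRSZ}, for $\sA\subset\{1,\dots,p\}$ put
$$
\W_\sA=\sum\Gamma a_0\xi_1(a_1)\cdots\xi_p(a_p),\qquad\xi_k=\begin{cases}\delta,&k\in\sA,\\d,&k\notin\sA.\end{cases}
$$
Let $n_\sA$ be the number of pairs $i<k$ with $i\in\sA$ and $k\notin\sA$. By Lemma \ref{first order}, $\W_\sA\in\Psi_{p+1}^{|\sA|-p}$ and $ch(c)\in\Psi_{p+1}^{-p-1}$. Since $F$ anticommutes with each $da_k$, and $F\Gamma=(-1)^{p+1}\Gamma F$, we have
\begin{equation}\label{sym}
ch(c)=\W_\varnothing+F\W_\varnothing F.
\end{equation}

\begin{lem}\label{reduction}
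We have $\Tr(X\phi_t)\approx-p\,t^{-1}\Tr(\W_{\{p\}}Ff'_t)$.
\end{lem}
\begin{proof}
Substitute the congruence of Lemma \ref{first order} into $\Omega(c)$ and expand. Move every $\Delta$ and every free $F$ to the right. The operator $F$ anticommutes with $da_k$, and each of the other commutations produces a term of lower order. Thus
$$
X\equiv\sum_\sA(-1)^{n_\sA}\W_\sA F^{|\sA|}\Delta^{-|\sA|}\pmod{\Psi_{p+1}^{-p-1}}.
$$
By \eqref{order}, $\Tr(X\phi_t)\approx\sum_\sA\theta_\sA$, where
$$
\theta_\sA=(-1)^{n_\sA}\Tr(\W_\sA F^{|\sA|}\Delta^{-|\sA|}\phi_t).
$$

We claim that, for $1\leq j\leq p$, $Y\in\Psi_p^{j-p}$ and an entry $a$,
\begin{equation}\label{almost trace}
\Tr([Y,a]F^j\Delta^{-j}\phi_t)\approx0.
\end{equation}
Put $g(u)=u^{-j}\phi(u)$, so that $\Delta^{-j}\phi_t=t^{-j}g_t$. Both $aYF^jg_t$ and $YF^jg_ta$ are of trace class by \eqref{string}. So the left side of \eqref{almost trace} equals
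$$
t^{-j}\Tr(Y[a,F^j]g_t)+t^{-j}\Tr(YF^j[a,g_t]).
$$
Here $Y[a,F^j]\in\Psi_{p+1}^{j-p-1}$. The two terms are $\approx0$ by \eqref{order} and by Lemma \ref{comm} respectively. This proves the claim.

Computation \ref{c2} in the appendix and \eqref{almost trace} have two consequences. First, $\theta_\sA\approx0$ if $\sA$ contains two consecutive integers. Second, $\theta_\sA\approx\theta_{\sA'}$ if $\sA'$ is obtained by moving one element of $\sA$ to an adjacent vacant place, since such a move changes $n_\sA$ by $1$. These moves connect all sets of a given cardinality. Hence $\theta_\sA\approx0$ for $|\sA|\geq2$, and $\theta_\sA\approx\theta_{\{p\}}$ for $|\sA|=1$.

By \eqref{sym} and \eqref{order}, $\theta_\varnothing=\frac12\Tr(ch(c)\phi_t)\approx0$. Therefore $\Tr(X\phi_t)\approx p\,\theta_{\{p\}}$. It remains to note that $n_{\{p\}}=0$ and $\Delta^{-1}\phi_t=-t^{-1}f'_t$.
\end{proof}

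\begin{proof}[Proof of Proposition \ref{one scale}]
For each elementary tensor in $c$, put $Y=\Gamma a_0\,da_1\cdots da_{p-1}\in\Psi_p^{1-p}$. By Computation \ref{c1}, $\sum[Y,a_p]=0$. Consequently
$$
\sum\Tr(Y[Ff_t,a_p])=\sum\Tr([YFf_t,a_p])=0.
$$
Now $[Ff_t,a_p]=da_p\,f_t+F[f_t,a_p]$. Using \eqref{sym} and then Lemma \ref{comm}, we obtain
$$
Ch_t(c)=\Tr(\W_\varnothing f_t)=-\sum\Tr(YF[f_t,a_p])\approx-t^{-1}\sum\Tr(YF\delta(a_p)f'_t).
$$
Since $Y[F,\delta(a_p)]\in\Psi_{p+1}^{-p}$, the last expression is $\approx-t^{-1}\Tr(\W_{\{p\}}Ff'_t)$ by \eqref{order}. Comparison with Lemma \ref{reduction} finishes the proof.
\end{proof}

If $ch(c)\in\cL_1$, then $Ch_t(c)$ is bounded and tends to $Ch(c)$ as $t\to\infty$. In that case \eqref{integrate} gives
\begin{equation}\label{integrated}
\Tr(Xf_t)=p\,Ch(c)\log t+p\int_1^t(Ch_u(c)-Ch(c))\frac{du}u+\int_1^te(u)\frac{du}u.
\end{equation}

\subsection{Proof of the main result for compact triples}\label{sub:compact}

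Take $\J=\B$ and $N(t)=\operatorname{rank}E_t$. Let $\Delta_0\leq\Delta_1\leq\cdots$ be the eigenvalues of $\Delta$, and put
\begin{equation}\label{scales}
w_n=\max\Big\{\Delta_n^{-p},\frac1{n+1}\Big\},\qquad t_n=w_n^{-1/p}=\min\{\Delta_n,(n+1)^{1/p}\}.
\end{equation}
Then $\diag(w)\in\I$. We also have
\begin{equation}\label{truncation}
\operatorname{rank}(Xf_{t_n})\leq n,\qquad\|X-Xf_{t_n}\|\leq Cw_n,
\end{equation}
\begin{equation}\label{gap}
p\int_{t_n}^{(n+1)^{1/p}}\frac{du}u=\log((n+1)w_n)=O(nw_n).
\end{equation}

\begin{lem}\label{exact}
Suppose that $ch(c)\in\cL_1$, and put
$$
y_k=p\int_{(k+1)^{1/p}}^{(k+2)^{1/p}}(Ch_u(c)-Ch(c))\frac{du}u,\qquad z_k=\int_{\Delta_k}^\infty\frac{e(u)}{N(u)}\frac{du}u.
$$
Then $y_k=o(1/k)$, $|z_k|\leq C\Delta_k^{-p-1}$, and
$$
X-Ch(c)T_0-\diag(y)-\diag(z)\in\Com{\I}.
$$
\end{lem}
\begin{proof}
The two bounds are immediate from $Ch_u(c)\to Ch(c)$ and Proposition \ref{one scale}. Since $e(u)=0$ for $u<\Delta_0$ and $N(u)\leq n$ for $u<t_n$,
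$$
\sum_{k<n}z_k=\int_{\Delta_0}^\infty e(u)\frac{\min\{n,N(u)\}}{N(u)}\frac{du}u=\int_1^{t_n}e(u)\frac{du}u+O(nt_n^{-p-1}).
$$
Combining this with \eqref{integrated} and \eqref{gap}, we find
$$
\Tr(Xf_{t_n})=\sum_{k<n}\Big(\frac{Ch(c)}{k+1}+y_k+z_k\Big)+O(nw_n).
$$
Apply Proposition \ref{criterion} with $S_n=0$. For $R_n$ take $Xf_{t_n}$ minus the first $n$ entries of the diagonal operator $Ch(c)T_0+\diag(y+z)$. The hypotheses hold by \eqref{truncation}, and $\Tr(R_n)=O(nw_n)$.
\end{proof}

When $\Delta^{-p-1}\in\cL_1$, it is convenient to replace $\rho_n(V)$ by
$$
\rho(t)=\sum_k\Delta_k^{-p-1}\log\min\{\Delta_k,t\}.
$$
The two are comparable:
\begin{equation}\label{two rho}
C^{-1}(1+\rho(n))\leq1+\rho_n(V)\leq C(1+\rho(n)).
\end{equation}
The second inequality follows from $k+1\leq C\Delta_k^{p+1}$. For the first, the indices with $\Delta_k>(k+1)^2$ contribute at most $\sum(k+1)^{-2}$ to $\rho(n)$. For all other indices, $\log\min\{\Delta_k,n\}\leq2\log\min\{k+1,n\}$.

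\begin{proof}[Proof of Theorem \ref{main compact}]
\eqref{mca} By Lemma \ref{exact}, it suffices to show that a positive trace $\varphi$ vanishes on $\diag(y+z)$. We have $y_k+z_k=o(w_k)$, and $\varphi$ vanishes on finite rank operators because $T_0\in\I$. Positivity therefore gives $|\varphi(\diag(y+z))|\leq2\varepsilon\varphi(\diag(w))$ for every $\varepsilon>0$.

\eqref{mcb} The operator $ch(c)\Delta^{p+1}$ is bounded. So $ch(c)\in\cL_1$ and
$$
|Ch_u(c)-Ch(c)|\leq C\sum_{\Delta_k>u/2}\Delta_k^{-p-1}.
$$
Integration gives $|\sum_{k<n}y_k|\leq C(1+\rho(n))$. By \eqref{cond}, \eqref{two rho} and Proposition \ref{criterion}, $\diag(y)\in\Com{\I}$. Also $\diag(z)\in\cL_1\subset\Com{\I}$. Lemma \ref{exact} now yields $X-Ch(c)T_0\in\Com{\I}$.

Finally, if $\Tr(\Delta^{-p-1}\log\Delta)<\infty$, then $V\in\cL_{1+1/p}$ and $\rho$ is bounded. So \eqref{cond} follows from $T_0\in\I$.
\end{proof}

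{\bf Remarks.} 1. The assumption $T_0\in\I$ is automatic when $Ch(c)\neq0$. Indeed, Proposition \ref{one scale} and \eqref{order} give $|Ch_t(c)|\leq Ct^{-p}N(t)$. Hence $N(t)\geq C^{-1}t^p$ for large $t$.

2. For $\J=\B$, the error bounds above for an elementary tensor are products of finitely many norms $\|\delta^n(a_k)\|$ and $\|\delta^n(\partial a_k)\|$. Theorem \ref{main compact} therefore also holds for cycles in the completed projective tensor power considered in \cite{CRSZ}.

\subsection{Proof of the main result for non-unital triples}\label{sub:nonunital}

Assume the hypotheses of Theorem \ref{main nonunital}. Put $\nu_k=w_k^{1/p}$ and $s_0=\min\{s,1\}$, and fix $r$ with
$$
p\leq p/\alpha<r<(p+1)s_0\leq p+1.
$$
Since $(k+1)^{\alpha r/p}\nu_k^r$ is non-increasing and $\alpha r/p>1$,
\begin{equation}\label{tail}
\sum_{k\geq n}\nu_k^r\leq C(n+1)\nu_n^r,\qquad n\geq0.
\end{equation}
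Let $\J$ be the set of $x\in\B$ such that, for every $\theta\in(0,s_0)$, there is a constant $C$ with
$$
\mu(k,xE_t)\leq C(t\nu_k)^\theta,\qquad k\geq0,\ t\geq1.
$$
The operators $x=a,\partial a$ of the theorem belong to $\J$, since $\mu(k,xE_t)\leq\min\{\|x\|,t^s\mu(k,x\Delta^{-s})\}$. The next lemma shows that smoothness alone transfers this summability to all iterated commutators.

\begin{lem}\label{ideal}
The set $\J$ is a two-sided ideal of $\B$, and $\delta(\J)\subset\J$. The products in Definition \ref{control} satisfy
\begin{equation}\label{product}
\mu(k,G_0x_0G_1\cdots x_pG_{p+1})\leq C(t\nu_k)^r.
\end{equation}
In particular, $\J$ is controlled by $N(t)=t^r$.
\end{lem}
\begin{proof}
Put $\tau=t\nu_k$. All the required bounds are trivial for $\tau\geq1$, so assume $\tau<1$. Since $\nu_{\lfloor k/m\rfloor}\leq m^2\nu_k$, it suffices to prove them with $mk$ in place of $k$ on the left, for some fixed $m$. In particular $\J$ is a linear space, and it is clearly a left ideal.

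Let $\theta<s_0$ and let $\varepsilon\in(0,1)$ be small. Put $t'=t\tau^{-\varepsilon}$, so that $t'\nu_k=\tau^{1-\varepsilon}$. Choose an integer $M$ with $\varepsilon M\geq p+1$. Let $Z$ be a product of fixed elements of $\B$ and of functions of $\Delta$ of norm at most $1$. The operators $\Delta^{\pm M}Z\Delta^{\mp M}$ are bounded uniformly in the choice of these functions. Hence
\begin{equation}\label{off}
\|(1-E_{t'})ZE_t\|+\|E_tZ(1-E_{t'})\|\leq C(t/t')^M\leq C\tau^{p+1}.
\end{equation}

For $x\in\J$ and $Z\in\B$, this gives
$$
\mu(k,xZE_t)\leq\|Z\|\mu(k,xE_{t'})+C\tau^{p+1}\leq C\tau^{(1-\varepsilon)\theta}.
$$
As $\theta$ and $\varepsilon$ are arbitrary, $xZ\in\J$.

Next, choose $c_0,\dots,c_M$ solving the Vandermonde system for which Taylor's formula gives
$$
\Big\|u\,\delta(x)-\sum_{l=0}^Mc_l\sigma_{lu}(x)\Big\|\leq Cu^{M+1},\qquad0<u\leq1.
$$
Each $\sigma_{lu}(x)E_t$ has the same singular values as $xE_t$. Taking $u=\tau^\varepsilon$, we obtain
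$$
\mu((M+1)k,\delta(x)E_t)\leq C(u^{-1}\tau^\theta+u^M)\leq C\tau^{\theta-\varepsilon}.
$$
So $\delta(x)\in\J$.

To prove \eqref{product}, replace the factors $x_i$ by $x_iE_{t'}$ one at a time. The error at each step contains both a factor $1-E_{t'}$ and a factor $E_t$. By \eqref{off}, its norm is at most $C\tau^{p+1}$. The singular value of index $(p+1)k$ of the resulting product is at most
$$
\prod_{i=0}^p\mu(k,x_iE_{t'})\leq C\tau^{(1-\varepsilon)\theta(p+1)}.
$$
Choose $\theta$ and $\varepsilon$ so that this exponent exceeds $r$. This proves \eqref{product}. Summing over $k$ and using \eqref{tail} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main nonunital}]
Since $ch(c)\in\Psi_{p+1}^{-p-1}$, Lemma \ref{ideal} gives $ch(c)E_1\in\cL_1$ and $\|ch(c)(E_{2u}-E_u)\|_1\leq Cu^{r-p-1}$. As $r<p+1$, it follows that $ch(c)\in\cL_1$ and $Ch_u(c)-Ch(c)=O(u^{r-p-1})$. The function $e(u)$ obeys the same bound. So \eqref{integrated} becomes
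\begin{equation}\label{log}
\Tr(Xf_t)=p\,Ch(c)\log t+O(1).
\end{equation}

We now estimate the singular values of $Xf_t$. Write $Xf_t=\sum_jXf_tP_j$, where $P_j=E_{2^{-j}t}-E_{2^{-j-1}t}$ and $0\leq j\leq\log_2t$. By \eqref{product},
$$
\mu(k,Xf_tP_j)\leq C(2^{-j}t)^{r-p}\nu_k^r.
$$
The integers $k_j=\lfloor k/(2(j+1)^2)\rfloor$ have sum at most $k$, and $\nu_{k_j}\leq4(j+1)^4\nu_k$. Since $r>p$,
$$
\mu(k,Xf_t)\leq\sum_j\mu(k_j,Xf_tP_j)\leq Ct^{r-p}\nu_k^r.
$$

Take $t=\nu_0/\nu_n$. By \eqref{tail},
$$
\sum_{k\geq n}\mu(k,Xf_t)\leq Cnw_n,\qquad\|X-Xf_t\|\leq Ct^{-p}\leq Cw_n.
$$
Thus $Xf_t$ is the sum of an operator of rank at most $n$ and an operator of trace norm $O(nw_n)$. Moreover $p\log t=\log(n+1)-\log((n+1)w_n)+O(1)$, so \eqref{log} gives
$$
\Tr(Xf_t)=Ch(c)\sum_{k<n}\frac1{k+1}+O(nw_n).
$$
Proposition \ref{criterion} shows that $X\in\cL_w$ and $X-Ch(c)T_0\in\Com{\cL_w}$. This proves \eqref{formula} on every ideal containing $\cL_w$. The eigenvalue asymptotics follow from Lemma \ref{eigen}.
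\end{proof}

\subsection{Sharpness}\label{sub:sharp}

We construct triples for which the term $\diag(y)$ in Lemma \ref{exact} is as large as our estimate allows. As before, $N(t)=\operatorname{rank}E_t$.

\begin{prop}\label{example}
Let $M:\mathbb{N}\to\mathbb{N}$ be strictly increasing, with $\sum_jM(j)j^{-3}<\infty$. There are a unital compact smooth spectral triple and a Hochschild cycle $c$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item\label{exa} For $t\geq1$ we have $N(t)\leq Ct^{p-1}M(\lfloor t\rfloor)$ and $t^{p-1}M(\lfloor t\rfloor)\leq CN(2t)$. In particular $V\in\cL_{1+1/p}$, and every ideal containing $V$ contains $T_0$.
\item\label{exb} $Ch(c)=0$.
\item\label{exc} If $V\in\I$ and $X\in\Com{\I}$, then \eqref{cond} holds.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1: two weighted shifts.} Let $1=m_1\leq m_2\leq\cdots$ be the integers determined by $|\{k:m_k\leq j\}|=M(j)$. They take every positive integer value, and $q_k=\sum_{l\geq k}m_l^{-2}$ is finite. On the space $H_1$ with orthonormal basis $\{e_{\pm k}\}_{k\geq1}$ define
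$$
D_1e_{\pm k}=\pm m_ke_{\pm k},\qquad Be_k=m_k^{-1}e_{-k},\qquad Be_{-k}=0,
$$
$$
Ae_k=q_{k+1}^{1/2}e_{k+1},\qquad Ae_{-k-1}=q_{k+1}^{1/2}e_{-k},\qquad Ae_{-1}=q_1^{1/2}e_1.
$$
Then $[A^*,A]e_{\pm k}=\mp m_k^{-2}e_{\pm k}$ and $[B^*,B]e_{\pm k}=\pm m_k^{-2}e_{\pm k}$. So
\begin{equation}\label{balance}
[A^*,A]+[B^*,B]=0.
\end{equation}
The commutators $[D_1,A]$ and $[D_1,B]$ are bounded. The operators $\Omega_+=A^*[D_1,A]$ and $\Omega_-=-B^*[D_1,B]$ are diagonal and positive. We have $\Omega_-e_k=2m_k^{-1}e_k$ and $\Omega_-e_{-k}=0$. The non-zero eigenvalues of $\Omega_+$ are $2q_1$ on $e_{-1}$ and, for each $j\geq1$,
$$
\beta(j)=\sum_{m_l>j}m_l^{-2}\quad\text{on }e_{M(j)}\text{ and on }e_{-M(j)-1}.
$$
On these last two vectors, $|D_1|$ takes the values $j$ and $j+1$.

{\bf Step 2: the triple.} Let $\gamma_1,\dots,\gamma_p$ be anticommuting self-adjoint unitaries acting irreducibly on a finite dimensional space $S$. On $H=H_1\otimes l_2(\mathbb{Z}^{p-1})\otimes S$ put
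$$
D=D_1\gamma_1+\sum_{j=2}^p\eta_j\gamma_j,
$$
where $\eta=(\eta_2,\dots,\eta_p)$ are the coordinates on $\mathbb{Z}^{p-1}$. For even $p$, let $\Gamma$ be a self-adjoint unitary multiple of $\gamma_1\cdots\gamma_p$. For either parity, $\Gamma\gamma_1\cdots\gamma_p$ is a non-zero scalar. Let $u_j$ be the unit shift in $\eta_j$, so that $\partial u_j=u_j\gamma_j$. Let $\A$ be the unital $*$-algebra generated by $A,B,u_2,\dots,u_p$.

We have $\Delta=(1+D_1^2+|\eta|^2)^{1/2}$, and \eqref{exa} follows by counting lattice points. Each generator, and its commutator with $D$, is a constant matrix times a bounded weighted shift which changes the eigenvalue of $\Delta$ by at most $1$. Hence the triple is smooth.

Put $u=u_2\cdots u_p$. In the notation of Computation \ref{c3}, let
$$
c=\varepsilon(A^*u^*;A,u_2,\dots,u_p)+\varepsilon(B^*u^*;B,u_2,\dots,u_p).
$$
By that computation and \eqref{balance}, $bc=0$. Also $\Omega(c)=p!\,\Gamma\gamma_1\cdots\gamma_p(\Omega_+-\Omega_-)$. We rescale $c$ so that $\Omega(c)=\Omega_+-\Omega_-$.

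{\bf Step 3: the truncated traces.} For integers $m\geq1$,
\begin{equation}\label{lattice}
C^{-1}m^{-1}\leq\sum_{|\eta|\leq m}(1+m^2+|\eta|^2)^{-p/2}\leq\sum_{\eta\in\mathbb{Z}^{p-1}}(1+m^2+|\eta|^2)^{-p/2}\leq Cm^{-1}.
\end{equation}
In particular $\Tr(\Omega_-V)\leq C\sum m_k^{-2}<\infty$. Put
$$
h(t)=\sum_{j\leq t}\frac{\beta(j)}j=\sum_km_k^{-2}\log\min\{m_k,t\}+O(1),\qquad t\geq1.
$$
If $|\eta|\leq j\leq t/4$, then $(1+j^2+|\eta|^2)^{1/2}\leq t/2$. Also $h(t)-h(t/4)=O(1)$. The description of $\Omega_+$ and \eqref{lattice} therefore give
\begin{equation}\label{twosided}
C^{-1}h(t)-C\leq\Tr(Xf_t)\leq C(1+h(t)).
\end{equation}
Since $\beta(j)\to0$, we have $h(t)=o(\log t)$. On the other hand $N(t)=o(t^{p+1})$, so \eqref{integrated} gives $\Tr(Xf_t)=p\,Ch(c)\log t+o(\log t)$. This proves \eqref{exb}.

Let $\Lambda=(1+m^2+|\eta|^2)^{1/2}$. Since $\log\min\{\Lambda,t\}\leq\log\min\{m,t\}+\Lambda/m$, \eqref{lattice} yields
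$$
\sum_\eta\Lambda^{-p-1}\log\min\{\Lambda,t\}\leq Cm^{-2}(1+\log\min\{m,t\}).
$$
Summing over $m=m_k$ gives $\rho(t)\leq C(1+h(t))$.

Now suppose that $X\in\Com{\I}$, and use the notation \eqref{scales}. By \eqref{truncation} and Proposition \ref{criterion}, $\diag(\{\Tr(Xf_{t_n})/n\})\in\I$. By \eqref{twosided}, $\diag(\{\rho(t_n)/n\})\in\I$. Finally, the definition of $\rho$ and \eqref{gap} give
$$
\rho(n)\leq p\,\rho((n+1)^{1/p})\leq p\,\rho(t_n)+Cnw_n.
$$
In view of \eqref{two rho}, this proves \eqref{exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main sharp}\eqref{msa}]
Theorem \ref{main compact}\eqref{mcb} shows that (ii) implies (i). Assume (i), and let $T\in\I$ with $\|T\|\leq1$. For a compact operator $Z$ write $n_Z(t)=|\{k:\mu(k,Z)\geq t^{-p}\}|$, so that $N=n_V$. Put
$$
M(j)=j+\Big\lceil\max_{1\leq i\leq j}i^{1-p}n_T(i)\Big\rceil.
$$
If $p=1$, let $T'=T$. If $p\geq2$, let $T'$ be the direct sum over $l\geq0$ of $2^{l(p-1)}$ copies of $2^{-lp}T$. The $l$-th block has norm at most $2^{-l}\|T\|_\I$ in $\I$, so $T'\in\I$.

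For $p\geq2$ and $1\leq i\leq t$, choose $l$ with $2^l\leq t/i<2^{l+1}$. Then
$$
(t/i)^{p-1}n_T(i)\leq2^{(l+1)(p-1)}n_T(2^{-l}t)\leq2^{p-1}n_{T'}(t).
$$
Hence, for every $p$,
$$
t^{p-1}M(\lfloor t\rfloor)\leq Cn_{T'\oplus T_0}(t),\qquad t\geq1.
$$
Since $T'\oplus T_0\in\I\subset\cL_{1+1/p}$, we get $\sum M(j)j^{-3}<\infty$. The same inequality shows that the triple of Proposition \ref{example} has $V\in\I$. By (i) and $Ch(c)=0$, we have $X\in\Com{\I}$. So \eqref{cond} holds.

Proposition \ref{example}\eqref{exa} also gives $n_T(t)\leq Cn_V(4t)$. Thus $\mu(k,T)\leq C\mu(\lfloor k/C\rfloor,V)$, and therefore $\rho_n(T)\leq C(1+\rho_n(V))$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main sharp}\eqref{msb}]
We have $\int_L^\infty\omega(t)t^{-3}dt=o(L^{-2}\log L)$. So we can choose integers $2\leq L_1<L_2<\cdots$ such that the numbers $K_l=\lceil lL_l^2/\log L_l\rceil$ satisfy
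$$
K_l\int_{L_l}^\infty\omega(t)t^{-3}dt\leq2^{-l},\qquad\sum_{i<l}K_i\leq L_l^{1/2}.
$$
Put $M(j)=j+\sum_{L_l\leq j}K_l$. Then $\int_1^\infty M(\lfloor t\rfloor)\omega(t)t^{-3}dt<\infty$, and Proposition \ref{example} applies. Since $\omega$ is non-decreasing,
$$
\Tr(\Delta^{-p-1}\omega(\Delta))\leq(p+1)\int_1^\infty N(t)\omega(t)t^{-p-2}dt<\infty.
$$

Let $\I$ be the ideal generated by $V$, and put $n_l=\lceil L_l^{3p/4}\rceil$. For $L_l^{1/2}\leq t<L_l$ we have $M(\lfloor t\rfloor)\leq2t$, and so $N(t)\leq Ct^p$. Hence, for each fixed $K$ and all large $l$,
\begin{equation}\label{small}
\mu(\lfloor n_l/K\rfloor,V)\leq CK/n_l.
\end{equation}
For large $l$, Proposition \ref{example}\eqref{exa} shows that at least $C^{-1}K_lL_l^{p-1}$ eigenvalues of $\Delta$ lie in $(L_l^{1/2},2L_l]$. Therefore
$$
\rho(n_l)\geq C^{-1}K_lL_l^{-2}\log L_l\geq C^{-1}l.
$$
Put $G=\diag(\{\rho(n)/n\})$. As $\rho$ is non-decreasing, $\mu(n,G)\geq\rho(n)/(2n)$. If $G$ belonged to $\I$, we would have $\mu(n,G)\leq K\mu(\lfloor n/K\rfloor,V)$ for some $K$ and all $n$. At $n=n_l$ this contradicts \eqref{small}. So \eqref{cond} fails, and $X\notin\Com{\I}$ by Proposition \ref{example}\eqref{exc}.

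Since $\rho(n)\leq C\log n$, we also have $\diag(\{\log n/n\})\notin\I$. By Proposition \ref{quoted}\eqref{qa}, $T_0\notin\Com{\I}$. Thus $X$ and $T_0$ are both non-zero in $\I/\Com{\I}$. Some linear functional on this quotient equals $1$ at $T_0$ and is non-zero at $X$. It is the required trace.
\end{proof}

\appendix
\section{Coboundaries and cycles}

The identities below are standard; compare \cite[Appendix A]{CRSZ} and \cite[Section 1.3]{Loday}. For a multilinear map $\psi:\A^{p-1}\to\cL(H)$, put
\begin{align*}
(b\psi)(a_1,\dots,a_p)={}&a_1\psi(a_2,\dots,a_p)+\sum_{k=1}^{p-1}(-1)^k\psi(a_1,\dots,a_ka_{k+1},\dots,a_p)\\
&+(-1)^p\psi(a_1,\dots,a_{p-1})a_p.
\end{align*}

\begin{compo}\label{c1}
If $c$ is a Hochschild cycle, then
$$
\sum\Gamma a_0(b\psi)(a_1,\dots,a_p)=(-1)^p\sum[\Gamma a_0\psi(a_1,\dots,a_{p-1}),a_p].
$$
In particular, $\sum[\Gamma a_0\,da_1\cdots da_{p-1},a_p]=0$.
\end{compo}
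\begin{proof}
Apply the linear map $x_0\otimes\cdots\otimes x_{p-1}\mapsto\Gamma x_0\psi(x_1,\dots,x_{p-1})$ to $bc=0$, and use that $\Gamma$ commutes with $a_p$. For $\psi=da_1\cdots da_{p-1}$, the Leibniz rule gives $b\psi=0$. When $p=1$, this $\psi$ is the constant $1$.
\end{proof}

\begin{compo}\label{c2}
Let $c$ be a Hochschild cycle as in subsection \ref{sub:comm}, and let $1\leq m<p$. Each of the following operators has the form $\sum[Y,a_p]$ with $Y\in\Psi_p^{|\sA|-p}$:
\begin{enumerate}[{\rm (a)}]
\item $\W_\sA$, if $m,m+1\in\sA$;
\item $\W_\sA+\W_{\sA'}$, if $m\in\sA$, $m+1\notin\sA$ and $\sA'=(\sA\setminus\{m\})\cup\{m+1\}$.
\end{enumerate}
\end{compo}
\begin{proof}
Let $\xi_k$ be the derivations defining $\W_\sA$. For a linear map $\zeta:\A\to\cL(H)$ put
$$
\psi(a_1,\dots,a_{p-1})=\xi_1(a_1)\cdots\xi_{m-1}(a_{m-1})\,\zeta(a_m)\,\xi_{m+2}(a_{m+1})\cdots\xi_p(a_{p-1}).
$$
By the Leibniz rule,
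$$
(b\psi)(a_1,\dots,a_p)=(-1)^m\xi_1(a_1)\cdots\xi_{m-1}(a_{m-1})\,Z\,\xi_{m+2}(a_{m+2})\cdots\xi_p(a_p),
$$
where $Z=\zeta(a_ma_{m+1})-\zeta(a_m)a_{m+1}-a_m\zeta(a_{m+1})$. For $\zeta=\frac12\delta^2$ we get $Z=\delta(a_m)\delta(a_{m+1})$. For $\zeta=d\delta$ we get $Z=\delta(a_m)\,da_{m+1}+da_m\,\delta(a_{m+1})$. Now apply Computation \ref{c1}. In both cases $\Gamma a_0\psi(a_1,\dots,a_{p-1})$ is a product of $p$ elements of $\J$. By Lemma \ref{first order}, $p-|\sA|$ of them lie in $\Psi_1^{-1}$.
\end{proof}

\begin{compo}\label{c3}
Put $\varepsilon(x_0;x_1,\dots,x_p)=\sum_\pi\operatorname{sgn}(\pi)\,x_0\otimes x_{\pi(1)}\otimes\cdots\otimes x_{\pi(p)}$, the sum being over all permutations of $\{1,\dots,p\}$. If $x_1,\dots,x_p$ commute with one another, then
$$
b\,\varepsilon(x_0;x_1,\dots,x_p)=\sum_{i=1}^p(-1)^{i-1}\varepsilon([x_0,x_i];x_1,\dots,\widehat{x_i},\dots,x_p).
$$
\end{compo}
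\begin{proof}
The terms containing a product $x_{\pi(k)}x_{\pi(k+1)}$ cancel in pairs. The first term of $b$, with $\pi(1)=i$, contributes $(-1)^{i-1}x_0x_i$ in the first slot. The last term, with $\pi(p)=i$, contributes $(-1)^ix_ix_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BeF} M. T. Benameur, T. Fack, {\it Type II noncommutative geometry, I. Dixmier trace in von Neumann algebras,} Adv. Math. {\bf 199} (2006), 29--87.
\bibitem{CPRS} A. Carey, J. Phillips, A. Rennie, F. Sukochev, {\it The Hochschild class of the Chern character for semifinite spectral triples,} J. Funct. Anal. {\bf 213} (2004), 111--153.
\bibitem{CR} A. Carey, A. Rennie, {\it The non-unital version of Connes' theorem on the Hochschild class of the Chern character,} arXiv:1803.02600.
\bibitem{CRSZ} A. Carey, A. Rennie, F. Sukochev, D. Zanin, {\it Universal measurability and the Hochschild class of the Chern character,} J. Spectr. Theory {\bf 6} (2016), 1--41; arXiv:1401.1860.
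\bibitem{Connes} A. Connes, {\it Noncommutative Geometry,} Academic Press, San Diego, 1994.
\bibitem{CM} A. Connes, H. Moscovici, {\it Transgression and the Chern character of finite-dimensional $K$-cycles,} Comm. Math. Phys. {\bf 155} (1993), 103--122.
\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss, M. Wodzicki, {\it Commutator structure of operator ideals,} Adv. Math. {\bf 185} (2004), 1--79.
\bibitem{DK} K. Dykema, N. Kalton, {\it Spectral characterization of sums of commutators. II,} J. Reine Angew. Math. {\bf 504} (1998), 127--137.
\bibitem{GVF} J. M. Gracia-Bond\'ia, J. C. V\'arilly, H. Figueroa, {\it Elements of Noncommutative Geometry,} Birkh\"auser, Boston, 2001.
\bibitem{Kalton} N. Kalton, {\it Spectral characterization of sums of commutators. I,} J. Reine Angew. Math. {\bf 504} (1998), 115--125.
\bibitem{Loday} J.-L. Loday, {\it Cyclic Homology,} second edition, Springer, Berlin, 1998.
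\bibitem{PT} R. Ponge, Y. Tian, {\it Nonclassical Weyl laws and Connes' integration for weak Lorentz ideals, II,} arXiv:2609.09568.
\bibitem{SZ} F. Sukochev, D. Zanin, {\it The Connes character formula for locally compact spectral triples,} Ast\'erisque {\bf 445} (2023); arXiv:1803.01551.
\end{thebibliography}

\end{document}
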